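# A Generalization of the Homomorphism Preservation Theorem over Finite Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Few preservation theorems remain true when only finite structures are admitted. The best known exceptions are Rossman's homomorphism preservation theorem and the characterizations of modal and guarded logics by bisimulations. We prove a theorem that joins these two lines of work. A first order sentence is invariant under guarded negation bisimulation over finite structures if, and only if, it is equivalent over them to a sentence of the guarded negation fragment. The translation is effective. The bisimulations in question consist of total homomorphisms; over finite structures, the characterization was previously known for bisimulations of bounded width.

As a consequence, we settle Sankaran's question of whether the generalized homomorphism preservation theorem at level $k$ holds over all finite structures. It holds exactly when $k\le 1$. In particular, a first order sentence whose finite models are closed under disjoint unions and surjective homomorphisms is equivalent over finite structures to a sentence $\forall x\,\psi(x)$ with $\psi$ existential-positive. We also recover the Łoś–Tarski, Lyndon and Craig theorems in the finite for all invariant sentences.

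## 1 Introduction

A preservation theorem matches a closure property of the models of a first order (FO) sentence with a syntactic form. The classical proofs use compactness, and over finite structures most of the statements are false. This is so for the Łoś–Tarski theorem [19, 9], for Lyndon's positivity theorem [1, 18] and for Craig's interpolation theorem [9]. Sankaran [17] gave a parameterized generalization of the Łoś–Tarski theorem and showed that it fails in the finite at every level. Dawar and Sankaran [8] then showed that no fixed number of quantifier alternations suffices for the FO classes of finite structures that are closed under extensions.

The positive results over all finite structures belong mainly to two families. The first concerns bisimulations. It includes Rosen's finite version of van Benthem's theorem [14] and Otto's characterization of the guarded fragment [11]; see [4] for recent results in this direction. The second is Rossman's homomorphism preservation theorem (HPT) [15], with its equirank form [16]. The proofs in the two families pull in opposite directions. For bisimulations, one unfolds a structure until its short cycles disappear. For homomorphisms, an image of the whole structure has to be kept, and must be hidden from FO.

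The two families meet in the *guarded negation fragment* GNFO of Bárány, ten Cate and Segoufin [3], which contains the guarded sentences and all existential-positive sentences. Over arbitrary structures, GNFO is the fragment of FO invariant under *guarded negation bisimulation*, a back-and-forth system of homomorphisms [3]. Over finite structures, Otto [12] proved the corresponding result for bisimulations of bounded width, in which the homomorphisms are defined on boundedly many elements; see [6] for unary negation. Invariance at bounded width is a stronger hypothesis. Even to show that a sentence preserved under homomorphisms satisfies it, one needs Rossman's theorem.

Sankaran [17, Section 11.3] proposed a generalization of the HPT in another direction. Say that a sentence $\varphi$ is $h\text{-}PC(k)$ over finite structures if the following holds for every finite structure $\mathfrak A$: if each $k$-tuple of $\mathfrak A$ lies in the image of a homomorphism from some finite model of $\varphi$, then $\mathfrak A\models\varphi$. A sentence is *$(\forall^k\exists^*)$-positive* if it has the form $\forall x_1\ldots\forall x_k\,\psi$ with $\psi$ existential-positive. Such sentences are clearly $h\text{-}PC(k)$. The statement $\mathsf{GHPT}(k)$ asserts the converse, up to equivalence, and $\mathsf{GHPT}(0)$ is the HPT.

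This leaves two questions. The second is posed in [17, Chapter 12].

**Q1.** Does the characterization of GNFO hold over finite structures with no bound on the width?

**Q2.** Does $\mathsf{GHPT}(k)$ hold over all finite structures for $k>0$?

### 1.1 Our results

We answer both questions. Call two sentences *finitely equivalent* if they have the same finite models. Call a sentence *invariant* if it does not distinguish finite structures related by a guarded negation bisimulation (Definition 2.1).

**Theorem 1.1.** An FO sentence is invariant if, and only if, it is finitely equivalent to a GNFO sentence. Such a sentence can be computed from any given invariant sentence.

**Theorem 1.2.** Over the class of all finite structures, $\mathsf{GHPT}(k)$ holds for $k\le1$, with an effective translation, and fails for every $k\ge2$. Indeed, there is one sentence that is $h\text{-}PC(k)$ for all $k\ge2$ and is not finitely equivalent to any $\forall^*\exists^*$ sentence.

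**Corollary 1.3.** Let $\varphi$ and $\varphi'$ be invariant sentences.

1. If $\varphi$ is preserved under extensions over finite structures, then it is finitely equivalent to an existential sentence.
2. If $\varphi$ is monotone in a relation symbol over finite structures, then it is finitely equivalent to a sentence positive in that symbol.
3. If $\varphi$ entails $\varphi'$ over finite structures, then there is an FO interpolant over finite structures in their common vocabulary.

The case $k=0$ of Theorem 1.2 is Rossman's theorem. We do not use that theorem, but obtain it again.

The proof of Theorem 1.1 has three steps.

- We hide a copy of a given structure in a larger object, which we call a block. A short game cannot tell this block from one that maps to a forest of bounded height. The construction is a relative of that of Cai, Fürer and Immerman [5], which Rossman used in [16]. We need a version that preserves all labels from the given structure, and we prove it from scratch.
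- We glue finitely many blocks so that every guarded set lies on a hidden copy, while two blocks never share more than a guarded set. This uses Otto's acyclic groups and his coset construction [11].
- We play an Ehrenfeucht–Fraïssé game on the glued structures. The use of closed sets in this game also goes back to [11]. The new difficulty is that the blocks have unbounded size and are matched by games, not by isomorphisms.

In the applications we pass from finite to arbitrary structures through the finite model property of GNFO, in the manner of [2].

### 1.2 Organization of the paper

Section 2 recalls the background. Section 3 derives Theorem 1.1 from three lemmas, which are proved in Sections 4, 5 and 6. Section 7 proves Theorem 1.2 and Corollary 1.3. Sections 8 and 9 give open questions and a summary.

## 2 Background and preliminaries

Fix a finite relational vocabulary $\tau$ whose arities lie between $1$ and $w$. Structures $\mathfrak A,\mathfrak B,\mathfrak C$ have non-empty universes $A,B,C$. Equalities, $\top$ and $\bot$ count as atomic formulae. We write $\equiv_r$ for agreement on FO sentences of quantifier rank at most $r$.

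### 2.1 Guarded negation

A subset of a structure is *guarded* if it has at most one element, or is contained in the set of entries of a tuple in some relation. A *guarded tuple* enumerates a guarded set without repetition.

The formulae of GNFO are built from atomic formulae by $\wedge$, $\vee$, $\exists$ and two forms of negation:

- $\neg\theta$, where $\theta$ has at most one free variable;
- $\alpha\wedge\neg\theta$, where $\alpha$ is atomic and contains all the free variables of $\theta$.

**Definition 2.1.** A *guarded negation bisimulation* between finite structures $\mathfrak A$ and $\mathfrak B$ is a non-empty set $\mathcal Z$ of partial isomorphisms from guarded sets of $\mathfrak A$ onto guarded sets of $\mathfrak B$, such that for each $p\in\mathcal Z$:

- $p$ extends to a homomorphism $\mathfrak A\to\mathfrak B$ whose restrictions to guarded sets all belong to $\mathcal Z$;
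- $p^{-1}$ extends to a homomorphism $\mathfrak B\to\mathfrak A$ whose restrictions to guarded sets all have their inverses in $\mathcal Z$.

We write $\mathfrak A\sim\mathfrak B$ if such a $\mathcal Z$ exists.

By induction on formulae, all these homomorphisms preserve every GNFO formula. Hence GNFO sentences are invariant. Observe also that $\mathfrak A$ is related by $\sim$ to any finite disjoint union of copies of itself.

**Theorem 2.2 (Bárány, ten Cate, Segoufin [3]).** Every satisfiable GNFO sentence has a finite model, and satisfiability for GNFO is decidable.

For guarded tuples of the same length, write $\bar a\approx_m\bar b$ if they satisfy the same GNFO formulae of rank at most $m$. For empty tuples we write $\mathfrak A\approx_m\mathfrak B$. These relations have finitely many classes.

For each guarded tuple $\bar a$ there is a GNFO formula $\chi^m_{\bar a}(\bar x)$ of rank at most $m+w$ that is true of $\bar a$, and is true only of guarded tuples $\bar b\approx_m\bar a$. To obtain it, take a representative of each GNFO formula of rank at most $m$, negate those that fail at $\bar a$, and form the conjunction. If $|\bar a|\ge2$, guard the negations by an atom witnessing that $\bar a$ is guarded, and quantify the other variables of this atom existentially.

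### 2.2 Acyclic groups

Let $G$ be a group generated by a set $E$. For $\alpha\subseteq E$, let $G_\alpha$ be the subgroup generated by $\alpha$. A *coset cycle* of length $n\ge2$ is a family $(g_i,\alpha_i)_{i\in\mathbb Z_n}$ such that, for every $i$,
$$g_{i+1}\in g_iG_{\alpha_i}\qquad\text{and}\qquad g_iG_{\alpha_{i-1}\cap\alpha_i}\cap g_{i+1}G_{\alpha_i\cap\alpha_{i+1}}=\emptyset .$$

**Theorem 2.3 (Otto [11]; see also [13]).** Let $E$ and $K$ be finite sets and let $N\in\mathbb N$. For each $e\in E$, let $\pi_e$ be a permutation of $K$ with $\pi_e^2=\mathrm{id}$. There is a finite group $G$, generated by $E$ as a set of distinct elements of order two, that has no coset cycle of length at most $N$ and acts on $K$ with each $e$ acting as $\pi_e$.

By a *coset* we mean a set $gG_\alpha$. We record three properties of such a group, for $N\ge3$.

**(G1)** $G_\alpha\cap G_\beta=G_{\alpha\cap\beta}$.

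Otherwise an element $g$ of the difference gives the coset cycle $(1,\alpha),(g,\beta)$.

**(G2)** For $3\le n\le N$, there are no cosets $(c_i)_{i\in\mathbb Z_n}$ with $c_{i-1}\cap c_i\ne\emptyset$ and $c_{i-1}\cap c_i\cap c_{i+1}=\emptyset$ for all $i$.

Otherwise any choice of $g_i\in c_{i-1}\cap c_i$ gives a coset cycle.

**(G3)** Pairwise intersecting cosets have a common element.

For three cosets this is (G2). The general case follows by induction, since by (G1) a non-empty intersection of cosets is a coset.

## 3 The characterization theorem

We state three lemmas and derive Theorem 1.1 from them. First we need some terminology.

A *complex* is a set of vertices with a family of subsets, called *faces*, that is closed under subsets and contains $\emptyset$ and all singletons. An *ordered face* enumerates a face without repetition.

For a finite structure $\mathfrak C$, a *$\mathfrak C$-complex* is a finite complex with a labelling $\lambda$ of its vertices by elements of $C$, such that each face is mapped injectively onto a guarded set. A *morphism* is a map on vertices that preserves labels and sends faces to faces. The guarded sets of $\mathfrak C$ form a $\mathfrak C$-complex $\Delta_{\mathfrak C}$, labelled by the identity. A *section* of $Z$ is a morphism $\Delta_{\mathfrak C}\to Z$.

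Let $\simeq$ be a relation between the ordered faces of two complexes. The *$\simeq$-game* is the Ehrenfeucht–Fraïssé game with the following winning condition for the duplicator: the chosen pairs form a partial bijection, faces correspond to faces in both directions, and corresponding ordered faces are related by $\simeq$. For labelled complexes, the *$\approx_m$-game* compares ordered faces by applying $\approx_m$ to their labels. The *label game* requires their labels to be equal.

**Lemma 3.1 (Blocks).** Let $\rho>w$, and let $\mathfrak A,\mathfrak B$ be finite structures with more than $\rho$ elements each. There are finite families $\mathcal F_{\mathfrak A}$ of $\mathfrak A$-complexes and $\mathcal F_{\mathfrak B}$ of $\mathfrak B$-complexes, all with more than $w$ vertices, with the following properties.

1. Each family has a member with a section.
2. Let $m\in\mathbb N$, let $\bar f$ be an ordered face of $Z\in\mathcal F_{\mathfrak A}$, and let $\bar b$ be a guarded tuple of $\mathfrak B$ with $\lambda(\bar f)\approx_{m+\rho+w}\bar b$. Then some $Z'\in\mathcal F_{\mathfrak B}$ has an ordered face $\bar f'$ labelled $\bar b$ such that the duplicator wins $\rho-w$ rounds of the $\approx_m$-game on $Z,Z'$ from $\bar f\mapsto\bar f'$. The same holds with $\mathfrak A$ and $\mathfrak B$ exchanged.

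Now consider a complex together with a family of vertex sets, called *blocks*. Two distinct vertices are *adjacent* if they lie in a common block. Paths, cliques and components always refer to this graph. Blocks containing a face $t$ are *$\ell$-apart over $t$* if no path that avoids $t$ and has at most $\ell$ vertices has its ends in two different ones of these blocks. Paths with one vertex are included.

**Lemma 3.2 (Finite amalgams).** Let $\mathcal F$ be a non-empty finite family of $\mathfrak C$-complexes, each with more than $w$ vertices, and let $N\ge4$. There is a $\mathfrak C$-complex $M$ with a family of blocks such that the following hold.

1. Every block induces a copy of a member of $\mathcal F$. Every face lies in a block, and distinct blocks intersect in a face.
2. Every clique lies in a block, and there is no chordless cycle of length between $4$ and $N$.
3. Let $t$ be a face of $M$, and let $f$ be a face of some $Z\in\mathcal F$ with $\lambda(f)=\lambda(t)$. There are $N$ blocks that are $N$-apart over $t$, each of which is a copy of $Z$ with $f$ corresponding to $t$.

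The third lemma concerns an FO theory $T_r$. A model of $T_r$ has two parts, $M$ and $M'$. Each part has a sort of vertices, carrying a $\tau$-structure and a complex, and a sort of blocks, with a membership relation. There are also relations $\simeq_c$, for $c\in\mathbb N$, between ordered faces of $M$ and ordered faces of $M'$ of the same length. The axioms are the following, with (S1) and (S2) imposed on both parts.

- **(S1)** Faces have at most $w$ vertices, and blocks have more than $w$. The entries of any tuple in a $\tau$-relation form a face. Every face lies in a block, and distinct blocks intersect in a face.
- **(S2)** Every finite clique lies in a block, and there is no chordless cycle of length at least $4$.
- **(S3)** If $\bar t\simeq_c\bar t'$, then $\bar t\mapsto\bar t'$ is a partial $\tau$-isomorphism. The empty tuples are related by $\simeq_0$.
- **(S4)** For all $c$ and $\ell$: suppose that $\bar t\simeq_c\bar t'$ and that $b$ is a block of $M$ containing $\bar t$. Then $M'$ has $\ell$ blocks that are $\ell$-apart over $\bar t'$, such that for each of them, say $b'$, the duplicator wins $w(r+1)$ rounds of the $\simeq_{c+1}$-game on $b,b'$ from $\bar t\mapsto\bar t'$. The same holds with $M$ and $M'$ exchanged.

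A game with a fixed number of rounds is FO expressible. So this is a recursive set of FO sentences.

**Lemma 3.3 (Equivalence).** In every model of $T_r$, the $\tau$-structures on $M$ and $M'$ are related by $\equiv_r$.

**Proof of Theorem 1.1.** We have seen that GNFO sentences are invariant. Conversely, let $\varphi$ be invariant and of rank at most $r$, and put $\rho=w(r+2)$.

By Lemma 3.3 and compactness, a finite set $T'\subseteq T_r$ entails that $\varphi$ has the same truth value in $M$ and $M'$. Choose $N\ge4$ at least as large as every $c$, every $\ell$ and every cycle length occurring in $T'$. Put $n=(N+1)(\rho+w)$. We show that finite structures $\mathfrak A\approx_n\mathfrak B$ agree on $\varphi$.

By taking disjoint copies, we may assume that both structures have more than $\rho$ elements. Apply Lemma 3.2 to the two families of Lemma 3.1, obtaining an $\mathfrak A$-complex $M$ and a $\mathfrak B$-complex $M'$. Make $M$ a $\tau$-structure by putting $\bar v$ in $R^M$ when the entries of $\bar v$ form a face and $\lambda(\bar v)\in R^{\mathfrak A}$. Treat $M'$ likewise.

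We claim that $M\sim\mathfrak A$. Some member of $\mathcal F_{\mathfrak A}$ has a section, and this section contains a face with any prescribed guarded set of labels. So by Lemma 3.2(3), every face of $M$ lies in the image of a section of $M$. Sections are homomorphisms $\mathfrak A\to M$, so the faces are exactly the guarded sets of $M$. The restrictions of $\lambda$ to faces therefore form a guarded negation bisimulation. The homomorphism in one direction is $\lambda$, and those in the other direction are the sections. In the same way, $M'\sim\mathfrak B$.

For $c\le N+1$, define $\bar t\simeq_c\bar t'$ to mean $\lambda(\bar t)\approx_{n-c(\rho+w)}\lambda(\bar t')$. The axioms of $T'$ from (S1) and (S2) hold by Lemma 3.2(1) and (2). Those from (S3) hold by construction and because $\mathfrak A\approx_n\mathfrak B$. Those from (S4) follow from Lemma 3.1(2) and Lemma 3.2(3), since $\rho-w=w(r+1)$. Thus $M$ and $M'$ agree on $\varphi$. By invariance, so do $\mathfrak A$ and $\mathfrak B$.

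It follows that $\varphi$ is finitely equivalent to the disjunction of the GNFO sentences defining the $\approx_n$-classes of its finite models.

This disjunction is computable. We find $T'$, and hence $n$, by enumerating proofs. Using Theorem 2.2, we list sentences defining the $\approx_n$-classes and find a finite model of each. We then evaluate $\varphi$ in these models. ∎

## 4 Construction of the blocks

This section proves Lemma 3.1. For a finite structure $\mathfrak C$, define a $\mathfrak C$-complex $U_{\mathfrak C}$ as follows. Its vertices are the non-empty sequences of at most $\rho$ distinct elements of $C$, and each is labelled by its last entry. Its faces are the chains under the prefix order whose labels form a guarded set.

**Lemma 4.1.** If $|C|>\rho$, there are $\mathfrak C$-complexes $X_{\mathfrak C}$ and $Y_{\mathfrak C}$ such that $X_{\mathfrak C}$ has a section, $Y_{\mathfrak C}$ has a morphism to $U_{\mathfrak C}$, and the duplicator wins $\rho$ rounds of the label game on them.

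**Proof.** The *product* of a family of $\mathfrak C$-complexes has as its vertices the tuples of vertices with a common label. A set of vertices is a face if its labels are distinct and all its projections are faces.

Let $s=(s_1,\ldots,s_i)$ be a sequence of distinct elements of $C$, with $0\le i\le\rho$. By downward induction on $i$, we construct complexes $X_s$ and $Y_s$. In each of them, exactly one vertex has the label $s_j$, for every $j\le i$. We call these vertices the *roots*. They will induce the same complex as $\{s_1,\ldots,s_i\}$ does in $\Delta_{\mathfrak C}$. We further ensure the following.

(a) $X_s$ has a section.

(b) $Y_s$ has a morphism to $U_{\mathfrak C}$ that sends the root labelled $s_j$ to $(s_1,\ldots,s_j)$, for each $j$.

(c) The duplicator wins $\rho-i$ rounds of the label game on $X_s,Y_s$, from the position matching the roots.

For $i=\rho$, let $X_s=\Delta_{\mathfrak C}$, and let $Y_s$ be its subcomplex induced by $\{s_1,\ldots,s_i\}$.

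For $i<\rho$, put $J=C\setminus\{s_1,\ldots,s_i\}$. For $I\subseteq J$, form the product
$$P_I=\prod_{a\in I}Y_{sa}\times\prod_{a\in J\setminus I}X_{sa}.$$
It has exactly one vertex labelled $s_j$ for each $j\le i$, and these vertices induce the required complex. Let $X_s$ be the union of the $P_I$ with $|I|$ even, taken disjoint except that these roots are identified. Define $Y_s$ in the same way from the $P_I$ with $|I|$ odd.

The product $P_\emptyset$ has a section, which gives (a). If $|I|$ is odd, then $P_I$ projects to some $Y_{sa}$ and so maps to $U_{\mathfrak C}$. These maps agree on the roots, which gives (b).

For (c), fix $a\in J$. The map $I\mapsto I\mathbin{\triangle}\{a\}$ pairs the summands of $X_s$ with those of $Y_s$. Paired summands have the forms $W\times X_{sa}$ and $W\times Y_{sa}$, in some order. On such a pair, the duplicator wins $\rho-i-1$ rounds by copying the $W$-coordinate and using her strategy for $X_{sa},Y_{sa}$ in the other coordinate.

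Both $X_{sa}$ and $Y_{sa}$ have a single vertex labelled $a$, and these two vertices are matched from the start. So the strategy still wins $\rho-i-1$ rounds after one more move, provided that this move has the label $a$ and is answered by copying its $W$-coordinate. Every face lies within one summand, so the strategies on the different pairs can be played side by side.

The duplicator now waits for the first move. If it has a label $a\in J$, she uses the pairing for this $a$. If it is a root, she answers with the matching root and uses any $a\in J$. This proves (c).

The lemma is the case of the empty sequence. ∎

**Proof of Lemma 3.1.** For $\mathfrak D\in\{\mathfrak A,\mathfrak B\}$, fix a morphism $\pi_{\mathfrak D}:Y_{\mathfrak D}\to U_{\mathfrak D}$. For $\mathfrak C\in\{\mathfrak A,\mathfrak B\}$, let $\mathcal F_{\mathfrak C}$ consist of the following complexes:

- the complex $X_{\mathfrak C}$;
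- the complex $Y_{\mathfrak D}$ relabelled by $\mu\circ\pi_{\mathfrak D}$, for each $\mathfrak D\in\{\mathfrak A,\mathfrak B\}$ and each labelling $\mu$ that makes the complex underlying $U_{\mathfrak D}$ a $\mathfrak C$-complex.

In particular, $Y_{\mathfrak C}$ with its own labelling belongs to $\mathcal F_{\mathfrak C}$. Each $X_{\mathfrak D}$ has more than $\rho$ vertices. Since the duplicator wins $\rho>w$ rounds, each $Y_{\mathfrak D}$ has more than $w$ vertices. Part (1) holds by Lemma 4.1.

For part (2), suppose first that $Z=X_{\mathfrak A}$. Playing $\bar f$ in the label game gives an ordered face of $Y_{\mathfrak A}$ with the same labels, and leaves at least $\rho-w$ rounds. Since strategies compose, it suffices to treat the case in which $Z$ is $Y_{\mathfrak D}$ labelled by $\mu\circ\pi_{\mathfrak D}$.

Put $\bar u=\pi_{\mathfrak D}(\bar f)$. Take a variable $x_v$ for each vertex $v$ of $U_{\mathfrak D}$, and consider the formula
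$$\Theta(x_{\bar u})=\exists (x_v)_{v\notin\bar u}\ \bigwedge_{\bar e}\chi^m_{\mu(\bar e)}(x_{\bar e}),$$
where $\bar e$ ranges over the ordered faces of $U_{\mathfrak D}$.

Every face is a chain in a forest with at most $\rho$ levels. We may therefore nest the quantifiers along this forest, placing the conjunct of each non-empty face at its deepest vertex. Thus $\Theta$ is equivalent to a GNFO formula of rank at most $\rho+m+w$.

This formula is true of $\mu(\bar u)=\lambda(\bar f)$, and so it is true of $\bar b$. Its witnesses in $\mathfrak B$ give a labelling $\mu'$ with $\mu'(\bar u)=\bar b$, such that $\mu'(\bar e)$ is a guarded tuple and $\mu'(\bar e)\approx_m\mu(\bar e)$ for every $\bar e$. Let $Z'$ be $Y_{\mathfrak D}$ labelled by $\mu'\circ\pi_{\mathfrak D}$, and let $\bar f'=\bar f$. The duplicator wins by copying moves. The other direction is symmetric. ∎

## 5 Construction of the finite amalgams

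This section proves Lemma 3.2. We first arrange the required overlaps without regard to cycles.

**Lemma 5.1.** There is a $\mathfrak C$-complex $D$ with the following property. For every face $t$ of $D$, every $Z\in\mathcal F$ and every face $f$ of $Z$ with $\lambda(f)=\lambda(t)$, there is an induced copy of $Z$ in $D$ in which $f$ corresponds to $t$.

**Proof.** Take the vertex set $C\times\{1,\ldots,L\}$, labelled by the first coordinate. Call a set *admissible* if it is labelled injectively onto a guarded set. Toss a fair coin for each admissible set with at least two elements. Declare an admissible set to be a face if all its subsets with at least two elements show heads.

Fix an admissible set $t$ and a pair $Z,f$ as in the statement, and condition on $t$ being a face. Let $z$ be the number of vertices of $Z$. There are $\lfloor(L-1)/z\rfloor$ label-preserving injections of $Z$ that send $f$ to $t$ and whose images are disjoint outside $t$. Each is an isomorphism onto an induced subcomplex with probability at least $2^{-2^z}$. These events depend on disjoint sets of coins.

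So the probability that all of them fail is exponentially small in $L$. There are only polynomially many triples $(t,Z,f)$, and a suitable $D$ exists for large $L$. ∎

**Proof of Lemma 3.2.** Let $K$ be the family of vertex sets of $D$ that induce a copy of a member of $\mathcal F$. Let $E$ be the set of all tuples
$$e=(t_e,\kappa,\kappa',i),$$
where $\kappa,\kappa'\in K$, the set $t_e\subseteq\kappa\cap\kappa'$ is a face of $D$, and $1\le i\le N$. Let $\pi_e$ exchange $\kappa$ and $\kappa'$ and fix the rest of $K$.

By Theorem 2.3, take a group $G$ with no coset cycles of length at most $N+1$, acting on $K$ from the right. Fix $\kappa_0\in K$ and put $\kappa(g)=\kappa_0g$. For a vertex $d$ of $D$, put $\alpha(d)=\{e\in E:d\in t_e\}$. For $g\in G$, define the block
$$b_g=\{(d,\,gG_{\alpha(d)}):d\in\kappa(g)\}.$$
Give $b_g$ the labels and faces of the subcomplex induced by $\kappa(g)$. Let $M$ be the union of all these complexes.

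Each generator in $\alpha(d)$ permutes the members of $K$ that contain $d$. Consequently, a vertex $(d,c)$ of $M$ belongs to $b_h$ exactly when $h\in c$. In particular, two distinct vertices are adjacent exactly when their cosets intersect.

*Part (1).* Let $g\ne h$, and let $u$ be the set of first coordinates of the vertices in $b_g\cap b_h$. By (G1), the element $g^{-1}h\ne1$ lies in the subgroup generated by $\{e:u\subseteq t_e\}$. Hence $u\subseteq t_e$ for some $e$, and $u$ is a face of $D$. So $b_g\cap b_h$ is a face of both blocks. It follows that each block induces exactly the complex it was given.

*Part (2).* The cosets of the vertices of a clique intersect pairwise. By (G3) they have a common element $g$, and the clique lies in $b_g$. The cosets along a chordless cycle of length between $4$ and $N+1$ would contradict (G2).

*Part (3).* Choose $g$ with $t\subseteq b_g$, and let $t_0\subseteq\kappa(g)$ be the set of first coordinates of $t$. By Lemma 5.1, some $\kappa'\in K$ induces a copy of $Z$ in which $f$ corresponds to $t_0$. Put $e_i=(t_0,\kappa(g),\kappa',i)$ for $1\le i\le N$. Each block $b_{ge_i}$ contains $t$ and is a copy of $Z$ as required.

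Suppose that a path with at most $N$ vertices, avoiding $t$, joins $b_{ge_i}$ to $b_{ge_j}$, where $i\ne j$. Let $v_1,\ldots,v_s$ be a shortest such path. Every vertex of $t$ is adjacent to $v_1$ and to $v_s$. It is then adjacent to every $v_l$, since otherwise there is a chordless cycle of length between $4$ and $N+1$.

By part (2), for $1\le l<s$ some block $b_{g_l}$ contains $t\cup\{v_l,v_{l+1}\}$. Put $g_0=ge_i$ and $g_s=ge_j$. For $1\le l\le s$, the blocks $b_{g_{l-1}}$ and $b_{g_l}$ both contain $t\cup\{v_l\}$.

Let $d_l$ be the first coordinate of $v_l$. Distinct vertices of a block have distinct first coordinates, so $d_l\notin t_0$. Hence
$$g_{l-1}^{-1}g_l\in G_{\alpha(d_l)}\subseteq G_{E\setminus\{e_i,e_j\}}.$$
Multiplying these elements gives $e_ie_j\in G_{E\setminus\{e_i,e_j\}}\cap G_{\{e_i,e_j\}}$. This intersection is trivial by (G1), which contradicts $e_i\ne e_j$. ∎

## 6 The game on the amalgams

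This section proves Lemma 3.3. By passing to an elementary extension, we may assume that the given model of $T_r$ is $\omega$-saturated. The $\ell$ blocks in (S4) can then be chosen so that no path avoiding $\bar t'$, of any length, joins two of them.

Let $\mathcal B$ be a non-empty finite set of blocks of $M$, with union $S$. For a component $Q$ of $M-S$, let $\partial Q$ be the set of its neighbours in $S$. Call $\mathcal B$ *closed* if every finite clique contained in $S$, and every set $\partial Q$, lies in a member of $\mathcal B$. A single block forms a closed set.

**Lemma 6.1.** Let $\mathcal B$ be closed with union $S$, and let $Q$ be a component of $M-S$. Then $\partial Q$ is a face, and some block contains $\partial Q$ and meets $Q$. For any such block $b$:

- $b\cap S=\partial Q$;
- $\partial Q'\subseteq b$ for every component $Q'$ of $Q\setminus b$;
- $\mathcal B\cup\{b\}$ is closed.

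**Proof.** Let $t\subseteq\partial Q$ be finite. It is a clique, since $\mathcal B$ is closed. Choose $v\in Q$ adjacent to as many vertices of $t$ as possible.

Suppose that some $u\in t$ is not adjacent to $v$. Take a shortest path $v=v_0,\ldots,v_l$ in $Q$ to a neighbour of $u$. Let $u'\in t$ be adjacent to $v$, and let $v_i$ be its last neighbour on the path. If $i<l$, then $u',v_i,\ldots,v_l,u$ is a chordless cycle of length at least $4$. So $v_l$ is adjacent to every such $u'$ and also to $u$. This contradicts the choice of $v$.

Thus $t\cup\{v\}$ is a clique, and it lies in a block outside $\mathcal B$. As $t$ also lies in a member of $\mathcal B$, it is a face, and $|t|\le w$. It follows that $\partial Q$ is finite, and we may take $t=\partial Q$.

Now let $b$ be any block that contains $\partial Q$ and meets $Q$. Since $b$ is a clique, $b\setminus S\subseteq Q$ and $b\cap S=\partial Q$. A clique in $S\cup b$ that meets $b\setminus S$ has its part in $S$ inside $\partial Q$, and so lies in $b$. The components of $M-S$ other than $Q$ keep their neighbours. The components of $Q\setminus b$ have all their outside neighbours in $b$. ∎

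**Lemma 6.2.** Let $x\notin S$. Apply Lemma 6.1 repeatedly, each time adding a block for the component that contains $x$. After finitely many steps, the added block contains $x$.

**Proof.** Let $Q$ be the current component of $x$. For $u\in\partial Q$, let $d(u)$ be the length of a shortest path from $x$ to $u$ whose other vertices lie in $Q$. List these numbers in increasing order, and pad the list with $\infty$ to length $w$. We show that this list decreases lexicographically at each step that does not reach $x$. This suffices, since the order is well-founded.

Let $b$ be the added block, let $Q'$ be the next component, and let $d'$ be the next distance function. Call the vertices of $\partial Q'\setminus\partial Q$ *new*. There is a new vertex, namely the first vertex of $b$ on a path in $Q$ from $x$ to $b$. Let $\delta$ be the least value of $d'$ on a new vertex.

Suppose that $u\in\partial Q$ and $d(u)\le\delta$. A shortest path to $u$ cannot meet $b$ before $u$, as that would give a new vertex with $d'<\delta$. Hence $u\in\partial Q'$ and $d'(u)=d(u)$. Any other vertex of $\partial Q\cap\partial Q'$ has $d'\ge d>\delta$. So each value below $\delta$ occurs equally often in the two lists, and $\delta$ occurs more often in the second. ∎

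Both lemmas apply equally to $M'$.

**Proof of Lemma 3.3.** We give a strategy for the duplicator in the $r$-round game on the two $\tau$-structures. She maintains closed sets $\{b_1,\ldots,b_k\}$ in $M$ and $\{b'_1,\ldots,b'_k\}$ in $M'$, with unions $S$ and $S'$. She also maintains a finite partial bijection $\sigma$ from $S$ to $S'$ that contains all the moves so far. When $j$ rounds remain, the following hold.

(i) Every vertex lying in two of the $b_i$ is in the domain of $\sigma$, and every vertex lying in two of the $b'_i$ is in its range. For $v$ in the domain, $v\in b_i$ if and only if $\sigma(v)\in b'_i$.

(ii) For each $i$ there is a number $c_i$ such that she wins $wj$ further rounds of the $\simeq_{c_i}$-game on $b_i,b'_i$, from the restriction of $\sigma$ to $b_i$.

These conditions make $\sigma$ a partial $\tau$-isomorphism. Indeed, the entries of a $\tau$-tuple in the domain form a face and hence a clique, so they lie in some $b_i$. Then (ii) and (S3) apply. The same argument works for tuples in the range.

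She starts with $\sigma=\emptyset$, any block $b_1$, and a block $b'_1$ supplied by (S4) for the empty tuples. She extends the position by two operations.

*Marking a vertex.* Let $v\in b_i$ be outside the domain of $\sigma$. She plays $v$ in the game on $b_i,b'_i$, obtains an answer $v'$, and puts $\sigma(v)=v'$. By (i), the vertex $v'$ was not in the range of $\sigma$, and neither $v$ nor $v'$ lies in another listed block. So (i) is preserved. One round of the $i$-th game is spent, and the other games are unaffected.

*Adding a block.* Let $Q$ be a component of $M-S$, let $t=\partial Q\subseteq b_i$, and let $b$ be given by Lemma 6.1. She marks the vertices of $t$, spending at most $w$ rounds of the $i$-th game. Then $t'=\sigma(t)$ is a face, and corresponding enumerations of $t$ and $t'$ are related by $\simeq_{c_i}$.

The set $S'\setminus t'$ is a finite union of cliques, so it meets only finitely many components of $M'-t'$. By (S4) and saturation, there is therefore a block $b'\supseteq t'$ with two properties:

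- she wins $w(r+1)$ rounds of the $\simeq_{c_i+1}$-game on $b,b'$, from the restriction of $\sigma$ to $t$;
- the non-empty clique $b'\setminus t'$ lies in a component $Q'$ of $M'-t'$ that is disjoint from $S'$.

Then $Q'$ is a component of $M'-S'$, and $\partial Q'=t'$. By Lemma 6.1, adding $b$ and $b'$ keeps both sets closed. Moreover $b\cap S=t$ and $b'\cap S'=t'$, so (i) is preserved.

Suppose now that the spoiler chooses a vertex $x$ of $M$; the other case is symmetric. If $x\in S$, the duplicator marks it, unless it is already marked. Otherwise she adds blocks as in Lemma 6.2, and marks $x$ in the last one. In both cases she answers with $\sigma(x)$.

By Lemma 6.1, each added block after the first is attached along a face of the block added just before it. So just one old game is used, for at most $w$ rounds. Each new game starts with $w(r+1)$ rounds and spends at most $w$ of them. Thus (ii) holds with $j-1$ in place of $j$. ∎

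This completes the proof of Theorem 1.1.

## 7 The generalized homomorphism preservation theorem

We first prove Corollary 1.3, which illustrates the method. We then prove the two halves of Theorem 1.2.

**Proof of Corollary 1.3.** Let $\psi,\psi'$ be GNFO sentences finitely equivalent to $\varphi,\varphi'$, over the same respective vocabularies. The failure of each hypothesis is expressed by a GNFO sentence.

1. For extensions, take $\exists x\,P(x)\wedge\psi^P\wedge\neg\psi$. Here $\psi^P$ is the relativization of $\psi$ to a new unary predicate $P$.
2. For monotonicity in $R$, take $\psi\wedge\neg\psi[R'/R]\wedge\neg\exists\bar x\,(R(\bar x)\wedge\neg R'(\bar x))$, where $R'$ is a new symbol.
3. For entailment, take $\psi\wedge\neg\psi'$.

In each case the sentence has no finite model. By Theorem 2.2 it has no model at all. So the hypothesis holds for $\psi$ (and $\psi'$) over arbitrary structures, and the classical theorems [7] apply. ∎

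### 7.1 The cases $k\le1$

Let $\varphi$ be $h\text{-}PC(1)$ over finite structures. Equivalently, its finite models are closed under disjoint unions and surjective homomorphisms.

If $\mathfrak A\sim\mathfrak B$, then each $b\in B$ is in the range of some member of the bisimulation, and hence in the image of a homomorphism from $\mathfrak A$. So $\varphi$ is invariant. By Theorem 1.1, it is finitely equivalent to a GNFO sentence $\psi_0$.

**Lemma 7.1.** The sentence $\varphi$ is finitely equivalent to a GNFO sentence $\psi$ without equality, which is computable from $\psi_0$.

**Proof.** Let $L\ge1$ bound the number of variables of $\psi_0$. Let $\mathfrak A[L]$ have universe $A\times\{1,\ldots,L\}$, with all relations pulled back along the projection. Each of $\mathfrak A$ and $\mathfrak A[L]$ is covered by homomorphic images of the other. So they agree on $\varphi$ when $\mathfrak A$ is finite.

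For each subformula $\theta$ of $\psi_0$ and each equality pattern $\varepsilon$ of its free variables, define a formula $\theta^\varepsilon$ with one free variable for each class of $\varepsilon$.

- In a relational atom, replace each variable by its class.
- Replace an equality by $\top$ or $\bot$, as $\varepsilon$ dictates.
- Keep the Boolean connectives.
- Translate $\exists y\,\theta$ as a disjunction. There is one disjunct for each way of putting $y$ into an existing class. There is one more, existentially quantified, in which $y$ forms a new class.

Relational guards remain guards. An equality guard either becomes false or leaves a single free variable. So $\theta^\varepsilon$ is in GNFO.

By induction, $\theta$ holds in $\mathfrak A[L]$ at a tuple with pattern $\varepsilon$ exactly when $\theta^\varepsilon$ holds in $\mathfrak A$ at its projection. In the quantifier step, the choice of $L$ provides an unused element over each element of $A$. Let $\psi$ be the translation of $\psi_0$. ∎

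**Lemma 7.2.** Over arbitrary structures, $\psi$ is preserved under surjective homomorphisms and under non-empty disjoint unions.

**Proof.** As in the proof of Corollary 1.3(2), Theorem 2.2 shows that $\psi$ is preserved under adding tuples to relations. Let $h:\mathfrak B\to\mathfrak A$ be a surjective homomorphism, with $\mathfrak B\models\psi$. Adding tuples turns $\mathfrak B$ into the pullback of $\mathfrak A$ along $h$. Since $\psi$ has no equality, this pullback agrees with $\mathfrak A$ on $\psi$.

For unions, one GNFO sentence expresses the following: two unary predicates split the universe into non-empty parts, no tuple meets both parts, each part satisfies $\psi$, and the whole structure does not. This sentence has no finite model, and hence no model. So $\psi$ is preserved under finite disjoint unions.

Finally, let $q\ge1$ bound the rank of $\psi$. Any disjoint union is $\equiv_q$ to a finite subunion, obtained by keeping $q$ summands from each $\equiv_q$-class, or all of them if there are fewer. ∎

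**Proof of Theorem 1.2 for $k\le1$.** Let $\Gamma$ be the set of $(\forall\exists^*)$-positive consequences of $\psi$ over arbitrary structures. We show that $\Gamma$ entails $\psi$. It suffices to consider an $\omega$-saturated model $\mathfrak A$ of $\Gamma$.

For $a\in A$, consider the set
$$\{\psi\}\cup\{\neg\theta(x):\theta\text{ is existential-positive and }\mathfrak A\not\models\theta(a)\}.$$
It is satisfiable. Otherwise, by compactness, $\Gamma$ would contain a sentence $\forall x\,(\theta_1\vee\cdots\vee\theta_n)$ that fails at $a$.

Let $(\mathfrak B_a,b)$ be a countable model of this set. Every existential-positive formula true of $b$ is true of $a$. By saturation, we can extend $b\mapsto a$, one element at a time, to a homomorphism $\mathfrak B_a\to\mathfrak A$. Hence $\mathfrak A$ is a surjective homomorphic image of the disjoint union of the $\mathfrak B_a$. By Lemma 7.2, $\mathfrak A\models\psi$.

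By compactness, $\psi$ is equivalent to a finite conjunction of members of $\Gamma$, and so to a single $(\forall\exists^*)$-positive sentence. This equivalence holds over arbitrary structures, so the sentence can be found by enumerating proofs. This proves $\mathsf{GHPT}(1)$.

If $\varphi$ is $h\text{-}PC(0)$, then it is $h\text{-}PC(1)$ and is also preserved under extensions. By Lemma 7.2 and the proof of Corollary 1.3(1), the sentence $\psi$ is preserved under all homomorphisms between arbitrary structures. The classical HPT then gives $\mathsf{GHPT}(0)$, again effectively. ∎

### 7.2 The cases $k\ge2$

We encode words so that a missing tuple violates a $(\forall^2\exists^*)$-positive sentence, while a surplus tuple is detected by an existential-positive sentence. Encodings of this kind occur in the counterexamples to Lyndon's theorem [18, 10]. The final step adapts an argument from [17, Section 8.1].

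Take binary symbols $<,S$ and unary symbols $\mathrm{Min},\mathrm{Max},P,Q$. Let $\alpha$ be the conjunction of
$$\forall x\forall y\,(x<y\vee x=y\vee y<x),\qquad \exists x\,\mathrm{Min}(x),\qquad \exists x\,\mathrm{Max}(x),$$
$$\forall x\,(\mathrm{Max}(x)\vee\exists y\,S(x,y)).$$

Let $\beta$ be an existential-positive sentence saying that at least one of the following occurs.

- The relation $<$ has a cycle of length at most three.
- There is a pair with $S(x,y)$ and $x=y\vee y<x\vee\exists z\,(x<z\wedge z<y)$.
- There is a pair with $x<y$ and $\mathrm{Max}(x)\vee\mathrm{Min}(y)$.

The finite models of $\alpha\wedge\neg\beta$ are the finite strict linear orders with their successor relation and endpoints, and with arbitrary $P$ and $Q$. Call them *words*. Put
$$\gamma=\exists x\exists y\,\big(x<y\wedge Q(x)\wedge Q(y)\wedge\forall z\,((x<z\wedge z<y)\to P(z))\big),$$
$$\varphi=\alpha\wedge(\beta\vee\gamma).$$

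**Proof of Theorem 1.2 for $k\ge2$.** Suppose that every pair of elements of a finite structure $\mathfrak A$ lies in a homomorphic image of a finite model of $\varphi$. Since $\alpha$ is equivalent to a $(\forall^2\exists^*)$-positive sentence, $\mathfrak A\models\alpha$. If $\mathfrak A\models\beta$, then $\mathfrak A\models\varphi$.

Otherwise $\mathfrak A$ is a word. Take any homomorphism to $\mathfrak A$ from a finite model $\mathfrak B$ of $\varphi$. Since $\beta$ fails in $\mathfrak A$, it fails in $\mathfrak B$, and so $\mathfrak B$ is a word satisfying $\gamma$. The homomorphism preserves endpoints and successors, so it is an isomorphism of the orders. It also preserves $P$ and $Q$, and hence $\mathfrak A\models\gamma$. Thus $\varphi$ is $h\text{-}PC(2)$, and therefore $h\text{-}PC(k)$ for all $k\ge2$.

Suppose that $\varphi$ is finitely equivalent to $\forall x_1\ldots\forall x_k\,\exists y_1\ldots\exists y_n\,\theta$, with $\theta$ quantifier-free and $n\ge1$. Put $m=2n$, and let $\mathfrak A$ be the word
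$$\mathsf q\,(\mathsf p^m\,\mathsf o\,\mathsf p^m\,\mathsf q)^{k+1}.$$
Here $\mathsf p$ satisfies only $P$, the letter $\mathsf q$ satisfies only $Q$, and $\mathsf o$ satisfies neither. Then $\mathfrak A\not\models\varphi$, so some $k$-tuple $\bar a$ has no witnesses for $\theta$.

One of the $k+1$ segments $\mathsf p^m\mathsf o\mathsf p^m$ avoids $\bar a$. Replace its middle letter by $\mathsf p$, obtaining a word $\mathfrak B\models\varphi$. Choose $\bar b$ with $\mathfrak B\models\theta(\bar a,\bar b)$.

Number the positions of the segment $1,\ldots,2m+1$, and split the entries of $\bar b$ in the segment into maximal runs of consecutive positions. Keep in place any run containing $1$ or $2m+1$. Move the other runs to the left, in order, leaving exactly one unused position before each.

The initial run and the moved runs now lie within the first $2n=m$ positions. A run containing $2m+1$ starts after position $m+1$. So the resulting tuple $\bar b'$ avoids the middle position, and $(\bar a,\bar b')$ has the same atomic type in $\mathfrak A$ as $(\bar a,\bar b)$ has in $\mathfrak B$. Hence $\mathfrak A\models\theta(\bar a,\bar b')$, a contradiction. ∎

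## 8 Directions for future work

1. Our bound on the rank of the GNFO sentence is computable, but it is extracted by compactness. What is its actual growth in terms of the rank of the given sentence?
2. Our blocks overlap in sets of bounded size. Does Theorem 1.1 extend to the clique-guarded form of negation, where the overlaps would be unbounded?
3. Corollary 1.3(1) is level $0$ of the generalized Łoś–Tarski theorem of [17], for invariant sentences. Do the higher levels hold in the finite for these sentences?

## 9 A summary of our contributions

**Results.** GNFO is the fragment of FO invariant under guarded negation bisimulation over finite structures, with no restriction on width. The generalized homomorphism preservation theorem holds in the finite precisely at levels $0$ and $1$. The Łoś–Tarski, Lyndon and Craig theorems hold in the finite for invariant sentences.

**Techniques.** A structure of unbounded size is first hidden in a block, whose behaviour in short games can be reproduced over any structure with the same GNFO theory of bounded rank. The blocks are then glued along guarded sets without short cycles. A single game thereby handles both the total homomorphisms of Rossman's theorem and the back-and-forth conditions of the bisimulation theorems.
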